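\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\IKG}{IKG}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\dv}{\,\mathrm{d}\bv}

\title{Knowledge Gradient for Selection with Covariates:\\ A Short Proof of Consistency}
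\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The integrated knowledge gradient is a Bayesian sampling policy for learning which of several alternatives is best at each value of a vector of covariates. Ding, Hong, Shen and Zhang established its consistency by analyzing the limit of the posterior distribution. We give a one-page proof that needs no limiting posterior: the expected knowledge gradients have a finite sum, and an elementary inequality bounds the posterior variance in terms of them. The proof allows location-dependent noise and costs, as well as inexact maximization. It applies at every point in the support of the covariate distribution. The original proof tacitly takes this support to be the whole domain, and we show by an example that the theorem can fail outside it.
\end{abstract}

\section{Introduction}

In ranking and selection (R\&S) with covariates, the performance of each of finitely many alternatives is an unknown function of a covariate vector. An experimenter spends a budget on noisy evaluations, choosing both the alternative and the covariates each time, and then reports a rule that assigns an alternative to every covariate value. A typical use is to match treatments to patient characteristics by simulation.

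The knowledge gradient (KG) of \citet{FPD08} scores an evaluation by how much it is expected to raise the largest posterior mean. Averaging this score over the covariates leads to the policy of \citet{PB17}. \citet{DHSZ22} extended that policy to location-dependent noise and costs under the name integrated knowledge gradient (IKG). Their main theorem is that IKG is consistent: as the budget grows, it almost surely learns every performance function, and hence the best alternative, at each covariate value.

Their proof consists of three propositions and twelve lemmas. It obtains uniform convergence of the posterior covariances from reproducing kernel Hilbert space (RKHS) theory, and that of the posterior means from sample path continuity. It then studies accumulation points of the sampling locations and shows that every alternative is sampled infinitely often.

A more general route is the supermartingale approach of \citet{BBG19}, which \citet{BRB23} and \citet{BCB24} adapted to KG criteria that involve an average, as IKG does. These proofs show that the sampling criterion tends to zero, that the posterior converges in a space of continuous functions, and that the limiting posterior has no relevant uncertainty left. Earlier results on continuous domains include \citet{SFP11} and \citet{TF18}.

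The first contribution of this paper is a proof that dispenses with the limiting posterior altogether. It rests on two estimates, both valid for every sampling policy. The expected IKG values of the samples taken have a finite sum (Proposition~\ref{prop:sum}), and the expected posterior variance at a point is at most an arbitrarily small constant plus a multiple of the expected IKG value at that point (Proposition~\ref{prop:var}). Consistency follows at once, for the exact policy and for its inexact variant. Beyond Gaussian conditioning and basic integration theory, the only tool is the convergence theorem for real-valued martingales.

The second contribution concerns the statement. \citet{DHSZ22} assume only that the covariate domain is compact with nonempty interior, but their proof also needs the domain to have positive volume near each of its points. This is true of boxes, convex bodies and every other set that is the closure of its interior, and on such domains we recover their theorem exactly. On a general compact domain we prove the conclusion at every point that has this property, and we give a counterexample at a point that does not.

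Several ingredients are not new. Proposition~\ref{prop:sum} is the supermartingale observation of \citet{BBG19} in expectation form; they connect it to \citet{DeGroot62}. Lemma~\ref{lem:h} is the usual KG formula of \citet{FPD08} with the integral left unevaluated. Bounding IKG from below on a neighborhood of the sampling location is an idea of \citet{DHSZ22}, and we pass from variances to decisions as they do, following \citet{XFC16}. A sampling criterion is also compared with the posterior standard deviation at finite sample sizes in the analysis of expected improvement by \citet{Bull11}. The simplification here comes from Proposition~\ref{prop:var}, which we have not found in the literature.

Section~\ref{sec:form} sets up the model and states the theorem. Section~\ref{sec:cons} presents the two estimates, Section~\ref{sec:supp} gives the counterexample, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix, where Parts A--D make up the whole proof of the theorem.

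\section{Problem Formulation}\label{sec:form}

We use the model of \citet{DHSZ22}, and we cite their results by the numbering of the arXiv version. There are $M\ge2$ alternatives, and alternative $i$ has performance $\theta_i(\bx)$ at covariates $\bx\in\X\subset\R^d$. The covariates are weighted by a probability density $\gamma$ on $\X$, and we write $\gamma(A)=\int_A\gamma(\bv)\dv$.

At time $n=0,1,\ldots$ the experimenter picks an alternative $a^n$ and a location $\bv^n\in\X$, pays $c_{a^n}(\bv^n)$, and observes
\[
y^{n+1}=\theta_{a^n}(\bv^n)+\sqrt{\lambda_{a^n}(\bv^n)}\,\xi^{n+1}.
\]
The costs $c_i$ and noise variances $\lambda_i$ are known, and the $\xi^n$ are independent standard normal variables, independent of the $\theta_i$. The decision $(a^n,\bv^n)$ is measurable with respect to the $\sigma$-algebra $\F^n$ generated by the first $n$ decisions and observations. A budget $B$ pays for
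\[
N(B)=\min\Big\{N:\sum_{n=0}^{N}c_{a^n}(\bv^n)>B\Big\}
\]
samples. Under the prior, $\theta_1,\ldots,\theta_M$ are independent Gaussian processes with mean functions $\mu_i^0$ and covariance functions $k_i^0$.

\begin{assumption}\label{as:kernel}
For each $i$, $k_i^0(\bx,\bx')=\tau_i^2\rho_i(\bx-\bx')$, where $\tau_i>0$ and $\rho_i$ is positive and continuous with $\rho_i(\boldsymbol 0)=1$. In addition, $\rho_i(\bu)$ depends only on $|u_1|,\ldots,|u_d|$, decreases in each of them, and vanishes at infinity. For some $C_i,\beta_i>0$ and all small $\bu\neq\boldsymbol 0$, it satisfies $1-\rho_i(\bu)\le C_i\big|\log\|\bu\|\big|^{-1-\beta_i}$.
\end{assumption}

Only the first sentence of Assumption~\ref{as:kernel} is used to prove Theorem~\ref{thm:main}.

\subsection{Bayesian Updating Equations}

Let $\E^n$ and $\Var^n$ denote conditional expectation and variance given $\F^n$. Given $\F^n$, the $\theta_i$ are again independent Gaussian processes, with mean functions $\mu_i^n$ and covariance functions $k_i^n$. Put
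\begin{equation}\label{eq:sigma}
\ts_i^n(\bv,\bx)=\frac{k_i^n(\bv,\bx)}{\sqrt{k_i^n(\bx,\bx)+\lambda_i(\bx)}}.
\end{equation}
By the formulas for conditioning a normal vector \citep[see, e.g.,][Appendix~A.2]{RW06}, the posterior of the sampled alternative $i=a^n$ becomes
\begin{align}
\mu_i^{n+1}(\bv)&=\mu_i^n(\bv)+\ts_i^n(\bv,\bv^n)Z^{n+1},\label{eq:mean}\\
k_i^{n+1}(\bv,\bv')&=k_i^n(\bv,\bv')-\ts_i^n(\bv,\bv^n)\,\ts_i^n(\bv',\bv^n),\label{eq:cov}
\end{align}
where $Z^{n+1}$ is standard normal and independent of $\F^n$. The other posteriors do not change. Under our assumptions $\mu_i^n$ and $k_i^n$ are therefore continuous in the covariates, so they are jointly measurable in the covariates and the sample point. Each update in \eqref{eq:cov} subtracts a square from the variance of a linear combination, so
\begin{equation}\label{eq:mono}
k_i^n(\bx,\bx)\quad\text{and}\quad\Var^n[\theta_i(\bx)-\theta_i(\bv)]\quad\text{are nonincreasing in }n.
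\end{equation}

\subsection{Knowledge Gradient Policy}

Let $\E_Z$ denote integration over a standard normal variable $Z$, with everything else held fixed. By \eqref{eq:mean}, a sample of alternative $i$ at $\bx$ is expected to raise the largest posterior mean at $\bv$ by
\begin{equation}\label{eq:hdef}
h_i^n(\bv,\bx)=\E_Z\Big[\max\Big\{\mu_i^n(\bv)+\ts_i^n(\bv,\bx)Z,\ \max_{a\ne i}\mu_a^n(\bv)\Big\}\Big]-\max_a\mu_a^n(\bv).
\end{equation}
The integrated knowledge gradient is the average gain per unit cost,
\[
\IKG^n(i,\bx)=\frac1{c_i(\bx)}\int_\X h_i^n(\bv,\bx)\gamma(\bv)\dv.
\]
A policy is \emph{quasi-IKG} if, for some nonnegative constants $\varepsilon_n\to0$,
\begin{equation}\label{eq:policy}
\IKG^n(a^n,\bv^n)\ge\IKG^n(i,\bx)-\varepsilon_n\qquad\text{for all $n$, $i$ and $\bx\in\X$}.
\end{equation}
The \emph{IKG policy} is the case $\varepsilon_n\equiv0$.

\begin{lemma}\label{lem:h}
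Let $\Delta_i^n(\bv)=\mu_i^n(\bv)-\max_{a\ne i}\mu_a^n(\bv)$. Then
\[
h_i^n(\bv,\bx)=\E_Z\Big[\big(|\ts_i^n(\bv,\bx)|\,Z-|\Delta_i^n(\bv)|\big)^+\Big]\ge0.
\]
\end{lemma}

The remaining assumptions are also those of \citet{DHSZ22}.

\begin{assumption}\label{as:domain}
$\X$ is compact and has nonempty interior.
\end{assumption}

\begin{assumption}\label{as:data}
The functions $\mu_i^0$, $\lambda_i$ and $c_i$ are continuous on $\X$, and $\lambda_i$, $c_i$ and $\gamma$ are positive on $\X$.
\end{assumption}

Let $\X_\gamma$ be the support of $\gamma$, that is, the set of $\bx\in\X$ such that $\gamma(U)>0$ for every neighborhood $U$ of $\bx$ in $\X$. It is closed and contains the interior of $\X$. Hence $\X_\gamma=\X$ whenever $\X$ is the closure of its interior.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:kernel}--\ref{as:data} hold and that the policy is IKG or quasi-IKG. For every $\bx\in\X_\gamma$, almost surely (a.s.) as $B\to\infty$,
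\begin{enumerate}[label=(\roman*)]
\item $k_i^{N(B)}(\bx,\bx)\to0$ for all $i$;
\item $\mu_i^{N(B)}(\bx)\to\theta_i(\bx)$ for all $i$;
\item $\argmax_i\mu_i^{N(B)}(\bx)$ is eventually equal to the singleton $\argmax_i\theta_i(\bx)$.
\end{enumerate}
\end{theorem}

Theorems 1--3 of \citet{DHSZ22} state these conclusions with $\X$ in place of $\X_\gamma$. The final step in the proof of their Proposition~2 requires a positive function to have a positive integral over a small neighborhood of $\bx$ in $\X$, which is the condition $\bx\in\X_\gamma$. Section~\ref{sec:supp} shows that the condition cannot be dropped.

\section{Consistency}\label{sec:cons}

Assumptions~\ref{as:kernel}--\ref{as:data} are in force from now on. They give
\[
c_{\min}:=\min_{i,\bx}c_i(\bx)>0\qquad\text{and}\qquad D:=\sup_{\bv\in\X}\sum_{a=1}^M\E|\theta_a(\bv)|<\infty.
\]
The quantities $|\max_a\mu_a^n(\bv)|$ and $|\Delta_i^n(\bv)|$ are both at most $\sum_a|\mu_a^n(\bv)|$, and $\mu_a^n(\bv)=\E^n\theta_a(\bv)$. Thus, for all $n$, $i$ and $\bv$,
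\begin{equation}\label{eq:D}
\E\big|\max_a\mu_a^n(\bv)\big|\le D\qquad\text{and}\qquad\E|\Delta_i^n(\bv)|\le D.
\end{equation}
These bounds take the place of uniform convergence of the posterior means. The first of them limits the total gain from sampling.

\begin{proposition}\label{prop:sum}
Under any policy, $\sum_{n=0}^\infty\E\IKG^n(a^n,\bv^n)\le2D/c_{\min}$.
\end{proposition}

The second estimate says that remaining uncertainty can always be turned into gain. If $\theta_i(\bx)$ has a large posterior variance, then a sample at $\bx$ moves the posterior mean at all nearby points. The gaps $|\Delta_i^n|$ are bounded on average, so a sufficiently surprising observation changes the decision at those points. Let $\Phi$ be the standard normal distribution function.

\begin{proposition}\label{prop:var}
Fix $i$, $\bx\in\X_\gamma$ and $\delta,z>0$. Put
\[
s=\sqrt{\tau_i^2+\lambda_i(\bx)},\qquad U=\{\bv\in\X:\Var[\theta_i(\bx)-\theta_i(\bv)]\le\delta\}.
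\]
Then $\gamma(U)>0$, and under any policy, for all $n$,
\begin{equation}\label{eq:key}
\E k_i^n(\bx,\bx)\le\delta+\frac{2s}{z}\left(D+\frac{c_i(\bx)\,\E\IKG^n(i,\bx)}{\Phi(-z)\,\gamma(U)}\right).
\end{equation}
\end{proposition}

Under \eqref{eq:policy}, Proposition~\ref{prop:sum} makes the last term of \eqref{eq:key} vanish as $n\to\infty$. Since $\delta$ and $z$ are arbitrary, $\E k_i^n(\bx,\bx)\to0$, and all three parts of Theorem~\ref{thm:main} follow from this.

\begin{remark}
The estimates also yield a rate. For the IKG policy, average \eqref{eq:key} over times $0,\ldots,n-1$ and apply \eqref{eq:mono} and Proposition~\ref{prop:sum}. This gives
\[
\E k_i^n(\bx,\bx)\le\delta+\frac{2sD}{z}\left(1+\frac{2c_i(\bx)}{n\,c_{\min}\,\Phi(-z)\,\gamma(U)}\right).
\]
Suppose that $\X$ is a box and $\inf\gamma>0$. Take $r=n^{-1/(4d)}$, $\delta=2\tau_i^2C_i|\log r|^{-1-\beta_i}$ and $z=\sqrt{\log n}$. For large $n$, $U$ contains all points of $\X$ within distance $r$ of $\bx$, so $n\Phi(-z)\gamma(U)\to\infty$. Hence $\E[(\mu_i^n(\bx)-\theta_i(\bx))^2]=\E k_i^n(\bx,\bx)=O(1/\sqrt{\log n})$.
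\end{remark}

As in \citet{DHSZ22}, the null set in Theorem~\ref{thm:main} may depend on $\bx$. The logarithmic condition in Assumption~\ref{as:kernel} lets us take the $\theta_i$ to have continuous sample paths, and a single null set then suffices.

\begin{corollary}\label{cor:unif}
In the setting of Theorem~\ref{thm:main}, a.s., (i) and (ii) hold uniformly on $\X_\gamma$, and (iii) holds at every $\bx\in\X_\gamma$ where the best alternative is unique.
\end{corollary}

\section{Covariates Outside the Support}\label{sec:supp}

A point outside $\X_\gamma$ carries no weight in the IKG criterion, so the policy samples there only if doing so is informative about other points. With a Markov prior, a better location may always be available.

\begin{proposition}\label{prop:counter}
Let $M=2$, $\X=[0,1]\cup\{2\}$, $k_i^0(x,x')=e^{-|x-x'|}$, $\mu_i^0\equiv0$ and $\lambda_i\equiv c_i\equiv\gamma\equiv1$. Then Assumptions~\ref{as:kernel}--\ref{as:data} hold, but the IKG policy never samples at $x=2$. At that point, conclusions (i) and (ii) of Theorem~\ref{thm:main} fail a.s., and (iii) fails with positive probability.
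\end{proposition}

The defect is confined to unusual domains. In particular, it does not affect the boxes used in the experiments of \citet{DHSZ22}.

\section{Conclusions}\label{sec:concl}

Consistency of the IKG policy follows from a telescoping sum and a linear inequality between the posterior variance and the knowledge gradient. Both hold at every sample size, so the proof needs no RKHS theory, no convergence in function spaces, and no information about where the policy samples. The argument also identifies the support of the covariate distribution as the natural set on which to state the result. We do not know whether the rate it yields is sharp.

\clearpage
\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{lem:h}}

Write $\sigma=\ts_i^n(\bv,\bx)$ and $\Delta=\Delta_i^n(\bv)$. By \eqref{eq:hdef}, $h_i^n(\bv,\bx)=\E_Z[(\sigma Z+\Delta)^+-\Delta^+]$. The integrand equals $(\sigma Z-|\Delta|)^+$ if $\Delta\le0$, and $\sigma Z+(-\sigma Z-|\Delta|)^+$ if $\Delta>0$. Both $\sigma Z$ and $-\sigma Z$ have mean zero and the law of $|\sigma|Z$. \qed

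\subsection*{B. Proof of Proposition~\ref{prop:sum}}

Let $V_n=\int_\X\E[\max_a\mu_a^n(\bv)]\gamma(\bv)\dv$, so that $|V_n|\le D$ by \eqref{eq:D}. By \eqref{eq:mean} and \eqref{eq:hdef},
\[
\E^n\big[\max_a\mu_a^{n+1}(\bv)\big]-\max_a\mu_a^n(\bv)=h_{a^n}^n(\bv,\bv^n)\ge0.
\]
Take expectations and integrate against $\gamma$. Tonelli's theorem gives
\[
V_{n+1}-V_n=\E\big[c_{a^n}(\bv^n)\IKG^n(a^n,\bv^n)\big]\ge c_{\min}\E\IKG^n(a^n,\bv^n).
\]
Now sum over $n$. \qed

\subsection*{C. Proof of Proposition~\ref{prop:var}}

Since $k_i^0$ is continuous, $U$ is a closed neighborhood of $\bx$ in $\X$, so $\gamma(U)>0$. Let $\bv\in U$. Expanding the variance of a difference and using \eqref{eq:mono}, we get
\[
k_i^n(\bx,\bx)-2k_i^n(\bv,\bx)\le\Var^n[\theta_i(\bx)-\theta_i(\bv)]\le\delta.
\]
The denominator in \eqref{eq:sigma} is at most $s$, again by \eqref{eq:mono}. Therefore
\begin{equation}\label{eq:one}
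k_i^n(\bx,\bx)\le\delta+2s\,|\ts_i^n(\bv,\bx)|.
\end{equation}
Restricting the expectation in Lemma~\ref{lem:h} to the event $\{Z\ge z\}$ gives
\begin{equation}\label{eq:two}
h_i^n(\bv,\bx)\ge\Phi(-z)\big(z\,|\ts_i^n(\bv,\bx)|-|\Delta_i^n(\bv)|\big).
\end{equation}
Eliminate $|\ts_i^n(\bv,\bx)|$ between \eqref{eq:one} and \eqref{eq:two}, take expectations, and use \eqref{eq:D}:
\[
\E k_i^n(\bx,\bx)\le\delta+\frac{2s}{z}\left(D+\frac{\E h_i^n(\bv,\bx)}{\Phi(-z)}\right).
\]
Average over $\bv\in U$ with weight $\gamma(\bv)/\gamma(U)$. Because $h_i^n\ge0$, we have $\int_U\E h_i^n(\bv,\bx)\gamma(\bv)\dv\le c_i(\bx)\E\IKG^n(i,\bx)$, and \eqref{eq:key} follows. \qed

\subsection*{D. Proof of Theorem~\ref{thm:main}}

The costs are bounded above and away from zero, so $N(B)$ is finite and tends to infinity with $B$ on every sample path. It thus suffices to prove (i)--(iii) with $n\to\infty$ in place of $N(B)$.

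Fix $i$ and $\bx\in\X_\gamma$. By \eqref{eq:policy} and Proposition~\ref{prop:sum},
\[
0\le\E\IKG^n(i,\bx)\le\E\IKG^n(a^n,\bv^n)+\varepsilon_n\to0.
\]
Proposition~\ref{prop:var} then gives $\limsup_n\E k_i^n(\bx,\bx)\le\delta+2sD/z$ for all $\delta,z>0$. Hence
\[
\E\big[(\mu_i^n(\bx)-\theta_i(\bx))^2\big]=\E k_i^n(\bx,\bx)\to0.
\]
The sequence $k_i^n(\bx,\bx)$ is nonnegative and nonincreasing, so its limit is zero a.s., which is (i). The martingale $\mu_i^n(\bx)=\E^n\theta_i(\bx)$ converges a.s., and the limit must agree with its $L^2$ limit $\theta_i(\bx)$, which is (ii). Finally, $\theta_1(\bx),\ldots,\theta_M(\bx)$ are independent nondegenerate normal variables, so they are a.s.\ distinct, and (ii) implies (iii). \qed

\subsection*{E. Proof of Corollary~\ref{cor:unif}}

We use two standard facts about a centered Gaussian process $f$ on a compact subset of $\R^d$ \citep[Theorems 1.4.1 and 2.1.1]{AT07}. If $\E[(f(\bx)-f(\bv))^2]\le C|\log\|\bx-\bv\||^{-1-\beta}$ for some $C,\beta>0$ and all small $\|\bx-\bv\|$, then $f$ has a continuous version. If $f$ is continuous, then $\E\sup|f|<\infty$. Both apply to $\theta_i-\mu_i^0$.

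Fix $i$ and $r>0$. Choose a finite set $F\subset\X_\gamma$ such that every point of $\X_\gamma$ is at distance less than $r$ from $F$, and let
\[
w_r=\sup\{|\theta_i(\bx)-\theta_i(\bv)|:\bx,\bv\in\X,\ \|\bx-\bv\|<r\}.
\]
By dominated convergence, $\E w_r\to0$ as $r\to0$. Almost surely, $|\mu_i^n(\bx)-\mu_i^n(\bv)|\le\E^nw_r$ for a countable dense set of pairs with $\|\bx-\bv\|<r$, and hence for all such pairs by continuity. Therefore
\[
\sup_{\X_\gamma}|\mu_i^n-\theta_i|\le\max_F|\mu_i^n-\theta_i|+w_r+\E^nw_r.
\]
The first term on the right tends to zero a.s.\ by Part D. The martingale $\E^nw_r$ converges a.s.\ to a limit with mean $\E w_r$. So the limit superior of the left side has mean at most $2\E w_r$ for every $r$, and it is zero a.s.

For the variances, the triangle inequality for standard deviations and \eqref{eq:mono} give
\[
\sup_{\bx\in\X_\gamma}\sqrt{k_i^n(\bx,\bx)}\le\max_{\bv\in F}\sqrt{k_i^n(\bv,\bv)}+\sup_{\|\bu\|<r}\sqrt{2\tau_i^2(1-\rho_i(\bu))}.
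\]
Let $n\to\infty$ and then $r\to0$. The claim about (iii) follows from uniform convergence of the means. \qed

\subsection*{F. Proof of Proposition~\ref{prop:counter}}

The assumptions are immediate from $1-e^{-|u|}\le|u|$, and $\X_\gamma=[0,1]$. Put $q=e^{-1}$. We show by induction on $n$ that, for $i=1,2$ and $v\in[0,1]$,
\begin{equation}\label{eq:ind}
\begin{aligned}
\mu_i^n(2)&=q\,\mu_i^n(1), &\qquad k_i^n(v,2)&=q\,k_i^n(v,1),\\
k_i^n(2,2)&=q^2k_i^n(1,1)+1-q^2, & k_i^n(1,1)&>0.
\end{aligned}
\end{equation}
These relations hold for $n=0$. Suppose that they hold at time $n$.

Since $k_i^n(1,1)\le1$, we have $k_i^n(2,2)\ge k_i^n(1,1)$, so $|\ts_i^n(v,2)|\le q|\ts_i^n(v,1)|$ for $v\in[0,1]$. For $b\ge0$, the function $t\mapsto(tZ-b)^+$ is nondecreasing on $[0,\infty)$, and $(qtZ-b)^+\le q(tZ-b)^+$. Lemma~\ref{lem:h} thus gives
\[
\IKG^n(i,2)\le q\IKG^n(i,1).
\]
By continuity, $\ts_i^n(v,1)>0$ for $v$ near $1$, so $\IKG^n(i,1)>0$ by the same lemma. The IKG policy therefore chooses $v^n\in[0,1]$.

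For such a choice, $\ts_i^n(2,v^n)=q\,\ts_i^n(1,v^n)$, so \eqref{eq:mean} and \eqref{eq:cov} preserve the three identities in \eqref{eq:ind}. By \eqref{eq:cov} and the Cauchy--Schwarz inequality, $k_i^{n+1}(1,1)\ge k_i^n(1,1)/(1+k_i^n(v^n,v^n))>0$. This completes the induction.

Consequently $k_i^n(2,2)\ge1-q^2$ for all $n$, and (i) fails. By Theorem~\ref{thm:main} at $x=1$, $\mu_i^n(2)\to q\theta_i(1)$ a.s. Since $\theta_i(2)-q\theta_i(1)$ is normal with variance $1-q^2>0$, (ii) fails a.s. Conclusion (iii) fails a.s.\ on the event that $\theta_1-\theta_2$ has opposite signs at $1$ and $2$. These two values are jointly normal with correlation $q<1$, so that event has positive probability. \qed

\end{document}
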